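# Collective excitability of rotators at bounded degree: dilution laws and a sharp activation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a sparse network of rotators, each adapting its coupling to the synchrony of its neighbours, responds to stimuli like an excitable cell. We give a rigorous theory of this network on a finite observation window. On large random graphs of degree $M$, with or without inertia, a closed mean-field equation reproduces the order parameter up to $O(1/M)$. It shows that each spike contributes a dilution correction of order $(\ln M)/M$, with an explicit coefficient. For the bimodal Kuramoto model near the onset of spiking, we prove excitability on every regular graph whose degree exceeds a bound independent of the size $N$. At any fixed degree, the burst probability converges exponentially fast to a step function of the stimulated fraction. For the inertial model started from incoherence, the amplitude needed for a burst grows at least as $(\ln N)^2$.

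**A population of non-excitable rotators can emit a burst of synchrony when its couplings are briefly increased. Numerical work suggests that few links per node are enough, but it cannot tell which features survive in arbitrarily large networks. We show that the answer depends on the rest state. A spiking network remains excitable at fixed degree and responds in an all-or-none way. An incoherent network needs ever stronger stimuli as it grows. The leading effect of dilution arises at the instants when global synchrony vanishes, because each node then still measures a residual synchrony among its neighbours.**

## I. Introduction

Slow feedback can make a population of phase oscillators excitable by moving it across a hysteretic synchronization transition [1–3]. For global coupling and a bimodal Lorentzian frequency distribution, the Ott–Antonsen reduction [4,5] gives a three-dimensional slow-fast system. Its bursts and canards have been analysed by a combination of singular perturbation arguments and numerics [3,6].

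Collective motion is also observed in networks of finite connectivity [7]. The closest work to ours is that of Paolini, Ciszak, Marino, Olmi and Torcini [8]. They simulated random networks of degree $M$ with local feedback, for the bimodal Kuramoto model (BKM) and the Kuramoto model with inertia (KMI). They found bursts at high dilution and fitted the deviations from the fully coupled (FC) response by a $1/M$ law. They also extrapolated a critical fraction $P_c$ of stimulated nodes, and left open whether the transition at $P_c$ is continuous.

General results do not settle these points. Mean-field limits are known for diverging degree [9], and local limits for bounded degree [10]. Errors of order $1/N$ or $1/M$ are known for classes of Markov jump processes [11,12]. Here the dynamics is deterministic, and the feedback depends on a modulus, which is singular at every spike. We control correlations by resampling one initial datum at a time, as Duerinckx did for fully coupled particles [13]. The iteration that bounds the influence of a node is close in spirit to those of Refs. [12,14].

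We obtain:

1. a closed finite-degree equation, with an error bound on every regular graph (Theorem 1);
2. a dilution law $(\ln M)/M$, which replaces $1/M$ in the spiking regime (Theorem 2 and Corollary 2);
3. a proof of excitability at bounded degree for the BKM (Theorem 3 and Corollary 1);
4. the divergence with $N$ of the threshold of the incoherent KMI (Theorem 4);
5. the discontinuity, width and position of the activation transition (Theorem 5 and Corollary 3).

Section II defines the model. Section III derives the dilution laws and applies them to global stimulation. Section IV treats local stimulation, and Sec. V discusses the scope of the results.

## II. Model and Indicators

### A. Network Model

Let $W$ be the adjacency matrix of an undirected $M$-regular graph on $N$ nodes, divided by $M$. The model of Ref. [8] is

$$
m\ddot\theta_n+\dot\theta_n=\omega_n+S_n\,\mathrm{Im}(Z_ne^{-i\theta_n}),\qquad
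\dot S_n=\varepsilon\,(K-S_n-\alpha|Z_n|), \tag{1}
$$

where $u_n=e^{i\theta_n}$ and $Z_n=\sum_jW_{nj}u_j$. We take $m\ge0$, $\alpha,\varepsilon>0$ and $S_n(0)=S_0$.

The data $\xi_n$ of node $n$ are its natural frequency, its initial phase and velocity, and a rank $\gamma_n$ that is uniform on $[0,1]$. The velocity is omitted if $m=0$. The $\xi_n$ are independent, identically distributed and independent of the graph. We assume

$$
\mathbb E\,(|\omega|+|\dot\theta(0)|)^{1/2}<\infty , \tag{2}
$$

which allows both Gaussian and Lorentzian frequencies.

The KMI has $m>0$. The BKM has $m=0$, and each node belongs with probability $1/2$ to one of two Lorentzians of half-width $\Delta$ centred at $\pm\omega_0$. We start the BKM on a standing wave. Within the two groups, the phases are independent of the frequencies and follow Poisson kernels with means $\mathbb Eu=a(0)$ and $\overline{a(0)}$, where $\mathrm{Re}\,a(0)\ne0$.

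### B. Indicators

The global order parameter is $Z=N^{-1}\sum_nu_n$, with modulus $R=|Z|$. We fix a stimulation time $t_s$ and a final time $T$. A *burst* occurs if $R(t)>R_{th}$ for some $t\in[t_s,T]$. Its probability is $\Pi_N$.

The positive constants $C,c,L$ may depend on $T$, the parameters, the law of $\xi$ and an upper bound on the stimulus amplitude. Unless stated otherwise, they do not depend on $N$, $M$ or the graph.

### C. Stimulation Protocols

At time $t_s$ the coupling $S_n$ jumps by $b_nA$, where $A\ge0$ and $b_n=\mathbf 1\{\gamma_n\le P\}$. The stimulation is *global* if $P=1$ and *local* otherwise.

Ranks independent of the other data give *random selection*. Ranks that are functions of $\omega_n$ give frequency-ordered protocols, such as PT0, PT1 and PT2 of Ref. [8].

## III. Results

### A. Mean Field at Finite Degree

Solving the second equation in (1) gives $S_n=\Gamma_{b_n}-J|Z_n|$, where

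$$
\Gamma_b(t)=K+(S_0-K)e^{-\varepsilon t}+bAe^{-\varepsilon(t-t_s)}\mathbf 1_{t\ge t_s},\qquad
(Jq)(t)=\varepsilon\alpha\int_0^te^{-\varepsilon(t-s)}q(s)\,ds .
$$

Consider one rotator driven by a prescribed input $f=(h,\sigma)$, with $|h|\le1$ and $0\le\sigma\le\alpha$:

$$
\theta(t)=\theta^{\rm free}(t)+\int_0^t\phi(t-s)\,[\Gamma_b(s)-\sigma(s)]\,\mathrm{Im}\big(h(s)e^{-i\theta(s)}\big)\,ds . \tag{3}
$$

Here $\theta^{\rm free}$ is the uncoupled motion, and $\phi(t)=1-e^{-t/m}$, or $\phi=1$ if $m=0$. Write $U_t(\xi;f)=e^{i\theta(t)}$ and $G_t(f)=\mathbb E_\xi U_t(\xi;f)$. In the network, $u_n(t)=U_t(\xi_n;f_n)$ with $f_n=(Z_n,J|Z_n|)$.

The integrand of (3) has bounded first and second derivatives in $(\theta,h,\sigma)$. Gronwall's inequality therefore gives, uniformly in $\xi$,

$$
|U_t(f+g)-U_t(f)|+|U_t'(f)g|\le C\int_0^t|g|, \tag{4}
$$

$$
|U_t(f+g)-U_t(f)-U_t'(f)g|\le C\int_0^t|g|^2 , \tag{5}
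$$

where $U_t'$ is obtained by linearizing (3). The same bounds hold for $G_t$.

The FC mean field is the solution of $z(t)=G_t(z,J|z|)$. We define the **finite-degree mean field** by

$$
z_M(t)=G_t(f^*),\qquad q_M(t)=\mathbb E\Big|\frac1M\sum_{j=1}^MU_t(\xi_j;f^*)\Big|,\qquad f^*=(z_M,Jq_M). \tag{6}
$$

Thus the feedback is driven by the mean modulus of a sample of $M$ independent rotators. By (4) and Picard iteration, both problems have unique solutions.

We use two standard inequalities [15] for a function $\Phi$ of $N$ independent variables. Let $\Phi^{(k)}$ be its value after the $k$th variable is resampled.

- Efron–Stein: $\mathrm{Var}\,\Phi\le\frac12\sum_k\mathbb E|\Phi-\Phi^{(k)}|^2$.
- McDiarmid: if $\Phi$ is real and $|\Phi-\Phi^{(k)}|\le\Lambda/N$ always, then $\mathbb P(|\Phi-\mathbb E\Phi|>\mu)\le2e^{-2N\mu^2/\Lambda^2}$.

**Lemma 1.** *Let two networks, possibly with loops and multiple edges, differ only in the data or the rows of $W$ at a set $B$ of nodes. Put $d_n=|u_n-u_n'|$ and $H=e^{LTW}$. Then, entrywise on $[0,T]$,*

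$$
d\le2H\mathbf 1_B,\qquad\text{and hence}\qquad |Z-Z'|\le C|B|/N .
$$

*If two networks coincide, data included, within distance $r$ of node $n$, then $d_n\le2(LT)^r/r!$.*

*Proof.* We always have $d_n\le2$. At a node with unchanged data and neighbours, (4) gives $d_n(t)\le L\int_0^t(Wd)_n$. Iterating this inequality gives both bounds on $d$. The bound on $Z$ follows because the columns of $H$ sum to $e^{LT}$. ∎

**Lemma 2.** *On any fixed regular graph and for $0<\mu\le1$,*

$$
\mathbb P\Big(\max_{t\le T}|Z-\mathbb EZ|>\mu\Big)\le C\mu^{-2}e^{-cN\mu^2}. \tag{7}
$$

*Proof.* At a single time, Lemma 1 and McDiarmid's inequality give the bound $4e^{-cN\mu^2}$.

From (1), $|\dot\theta_n|\le|\omega_n|+|\dot\theta_n(0)|+\max|S_n|$. Over a time lag $\tau$, therefore, $Z$ changes by at most the average of the independent variables $\min\{2,\tau(|\omega_n|+|\dot\theta_n(0)|+C)\}$. By (2) their mean is at most $C\sqrt\tau$. For $\tau=c\mu^2$, their average is below $\mu/4$ except with probability $2e^{-cN\mu^2}$. A union bound over a time grid of mesh $\tau$ gives (7). ∎

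**Theorem 1.** *On any $M$-regular graph, let $\chi=(N^{-1}\mathrm{tr}\,W^4)^{1/2}$. For $t\le T$,*

$$
|\mathbb EZ-z_M|+\frac1N\sum_n\big|\mathbb E|Z_n|-q_M\big|\le C\chi .
$$

Since $N^{-1}\mathrm{tr}\,W^2=1/M$, we always have $1/M\le\chi\le M^{-1/2}$. If the graph has no cycles of length four, then $\chi^2=(2M-1)/M^3$. If its nontrivial eigenvalues are at most $\lambda$ in modulus, then $\chi^2\le1/N+\lambda^2/M$. For $\lambda=O(M^{-1/2})$ the error is thus $O(M^{-1}+N^{-1/2})$.

*Proof. Step 1: comparison with independent rotators.* Put $\tilde u_n=U(\xi_n;f^*)$ and $\tilde Z_n=\sum_jW_{nj}\tilde u_j$. Then $\mathbb E\tilde Z_n=z_M$ and $\mathbb E|\tilde Z_n|=q_M$. Both $\tilde Z_n$ and $|\tilde Z_n|$ have variance at most $1/M$.

Let $\|\cdot\|$ be the root-mean-square norm. Both $\|Z_n-z_M\|$ and $\||Z_n|-q_M\|$ are at most $M^{-1/2}+\max_j\|u_j-\tilde u_j\|$. By (4) and Gronwall's inequality,

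$$
\|u_n-\tilde u_n\|+\|f_n-f^*\|\le CM^{-1/2}. \tag{8}
$$

*Step 2: decoupling a node from its input.* Let $f_n'$ be the input of node $n$ after $\xi_n$ is resampled. It has the law of $f_n$ and is independent of $\xi_n$. Lemma 1 gives $|f_n-f_n'|\le C(WH)_{nn}\le C/M$. Hence $\mathbb Eu_n(t)=\mathbb EG_t(f_n)+O(1/M)$. Expanding about $f^*$ with (5) and (8),

$$
|\mathbb Eu_n(t)-z_M(t)|\le C\int_0^t|\mathbb Ef_n-f^*|+\frac CM . \tag{9}
$$

*Step 3: the modulus.* Let $D_n=Z_n-\tilde Z_n$. Resampling $\xi_k$ changes $D_n$ by at most

$$
2\big(W(H-I)\big)_{nk}+W_{nk}\big(|u_k-\tilde u_k|+|u_k'-\tilde u_k'|\big).
$$

We apply the Efron–Stein inequality, using (8), $\sum_kW_{nk}^2=1/M$, and $|e^{LTx}-1|\le C|x|$ on the spectrum of $W$. This gives

$$
\frac1N\sum_n\mathrm{Var}\,D_n\le\frac CN\,\mathrm{tr}\big[W^2(H-I)^2\big]+\frac C{M^2}\le C\chi^2 .
$$

Both $|\mathbb EZ_n-z_M|$ and $|\mathbb E|Z_n|-q_M|$ are at most $|\mathbb ED_n|+(\mathrm{Var}\,D_n)^{1/2}$. Their averages over $n$ are therefore at most $E(t)+C\chi$, where $E(t)=N^{-1}\sum_n|\mathbb Eu_n-z_M|$. Averaging (9) gives $E(t)\le C\int_0^tE+C\chi$, and so $E\le C\chi$. ∎

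We now solve (6) for large $M$. Put

$$
\ell=\frac{\ln M}{M}.
$$

Call a zero $t_k$ of $z$ *simple* if $z(t)=c_k(t-t_k)+O((t-t_k)^2)$ with $c_k\neq0$. For such a zero define

$$
\kappa_k=\frac{\mathbb E\sin^2(\theta(t_k)-\arg c_k)}{2|c_k|},
$$

where $\theta$ is the rotator driven by the FC input $f=(z,J|z|)$.

**Theorem 2.** *One always has $|z_M-z|\le CM^{-1/2}$ on $[0,T]$. If $z(0)\neq0$ and all zeros of $z$ are simple, then*

$$
z_M=z+\frac{\ln M}{M}\,\zeta+O(1/M) \tag{10}
$$

*uniformly on $[0,T]$. Here $\zeta$ is the unique bounded solution of the linear equation*

$$
\zeta(t)=G_t'(f)\Big(\zeta,\;J\frac{\mathrm{Re}(\bar z\zeta)}{|z|}+\Psi\Big),\qquad
\Psi(t)=\varepsilon\alpha\sum_{t_k<t}\kappa_ke^{-\varepsilon(t-t_k)} . \tag{11}
$$

*In particular, $z_M=z+O(1/M)$ if $z$ has no zeros.*

To leading order, then, dilution acts as a negative stimulus of amplitude $\varepsilon\alpha\kappa_k\ell$ delivered at each zero of the order parameter.

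*Proof.* Let $g_M=q_M-|z_M|$. Jensen's inequality and the variance bound give $0\le g_M\le M^{-1/2}$. The first claim follows from (4) and Gronwall's inequality. The rotators driven by $f^*$ and by $f$ also differ by $O(M^{-1/2})$.

*Step 1: the size of $g_M$.* For complex $v\ne0$ and any $\Xi$, with components $\Xi_\parallel$ and $\Xi_\perp$ along and across $v$,

$$
\Big||v+\Xi|-|v|-\Xi_\parallel-\frac{\Xi_\perp^2}{2|v|}\Big|\le C\frac{|\Xi|^3}{|v|^2}.
$$

This is Taylor's formula if $|\Xi|\le|v|/2$, and follows from the triangle inequality otherwise.

Take $v=z_M$ and let $\Xi$ be the centred sample mean in (6). Then $\mathbb E\Xi=0$ and $\mathbb E|\Xi|^3\le CM^{-3/2}$. Wherever $|z|\ge C_1M^{-1/2}$, with $C_1$ large, we obtain

$$
g_M=\frac{V}{2M|z|}+O\big(M^{-3/2}|z|^{-2}\big),\qquad V=\mathbb E\sin^2(\theta-\arg z). \tag{12}
$$

The error term absorbs the replacement of $z_M,f^*$ by $z,f$.

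*Step 2: integration across a zero.* The times excluded from (12) have total length $O(M^{-1/2})$, so they contribute $O(1/M)$ to $\int g_M$. The error term in (12) also integrates to $O(1/M)$. By (2), $\mathbb E|U_t-U_{t_k}|\le C|t-t_k|^{1/2}$. Near $t_k$, therefore,

$$
\frac{V}{2|z|}=\frac{\kappa_k}{|t-t_k|}+O(|t-t_k|^{-1/2}).
$$

Each side of the zero contributes $\kappa_kM^{-1}\ln\sqrt M+O(1/M)$. Hence

$$
\int_0^tg_M=\ell\sum_{t_k<t}\kappa_k+O\Big(\frac{1+\sum_k\big|\ln|t-t_k|\big|}{M}\Big).
$$

This also holds within $O(M^{-1/2})$ of a zero, where the allowed error is at least of order $\ell$. The logarithms are integrable, so integration by parts in $J$ gives

$$
\max_{t\le T}Jg_M\le C\ell,\qquad\int_0^T|Jg_M-\ell\Psi|\le C/M . \tag{13}
$$

*Step 3: linear response.* Put $D=z_M-z$. By (4), (13) and Gronwall's inequality, $|D|\le C\ell$. Next,

$$
|z_M|-|z|=\frac{\mathrm{Re}(\bar zD)}{|z|}+O\big(\min\{\ell,\ell^2/|z|\}\big),
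$$

and the last term has integral $O(\ell^2\ln M)=O(1/M)$.

Equation (11) has a unique bounded solution by (4). Expand $D=G(f^*)-G(f)$ using (5), and subtract $\ell$ times (11). With (13) this gives

$$
|D-\ell\zeta|(t)\le C\int_0^t|D-\ell\zeta|+\frac CM .
$$

Gronwall's inequality yields (10). ∎

### B. Global Stimulation

#### 1. Bimodal Kuramoto Model

We first recall the reduction of Refs. [4,5]. For later use we allow random selection with any $P$.

For real $h$, a driven rotator obeys $\dot u=i\omega u+\frac12(\Gamma_b-\sigma)h(1-u^2)$. Its solution is bounded and holomorphic in $u(0)$ in the unit disk, and in $\omega$ in the upper half-plane. Averaging $u$ or $u^2$ over the first group therefore amounts to setting $u(0)=a(0)$ and $\omega=\omega_0+i\Delta$. The second group gives the complex conjugate. Thus

$$
\dot a_b=(i\omega_0-\Delta)a_b+\tfrac12(\Gamma_b-\sigma)\,h\,(1-a_b^2),\qquad
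G_t=\mathrm{Re}\langle a\rangle,\qquad \mathbb EU_t^2=\mathrm{Re}\langle a^2\rangle, \tag{14}
$$

where $\langle\cdot\rangle$ averages over $b=0,1$ with weights $1-P$ and $P$.

The FC field $z$ is real. With $Y=\mathrm{Im}\langle a\rangle$, Eq. (14) gives $\dot z=-\omega_0Y+O(|z|)$ and $\dot Y=-\Delta Y+O(|z|)$. The pair $(z,Y)$ can decay at most exponentially, so it never vanishes. Every zero of $z$ is therefore simple. Theorem 2 applies for all parameter values, with

$$
\kappa_k=\frac{1-\mathrm{Re}\langle a^2\rangle}{4\omega_0|Y|}\bigg|_{t=t_k}>0 . \tag{15}
$$

These zeros are the spikes of the standing wave.

Now take $P=1$, $S_0=K$, and time units in which $\Delta=1$. With $a=x+iy$ we have $z=x$ and

$$
\dot x=-x-\omega_0y+\tfrac S2x(1-x^2+y^2),\qquad
\dot y=\omega_0x-y-Sx^2y, \tag{16}
$$

together with $\dot S=\varepsilon(K-S-\alpha|x|)$. This is the system of Ref. [3] in Cartesian form. We call (16) at constant $S$ the *frozen* system.

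The nonzero equilibria of the frozen system [3,5] can be parametrized by $\nu=1+Sx^2>1$:

$$
S=F(\nu)=(\nu+1)\Big(1+\frac{\omega_0^2}{\nu^2}\Big),\qquad x^2=\frac{\nu-1}{F(\nu)},\qquad y=\frac{\omega_0x}{\nu}. \tag{17}
$$

For $\omega_0\ge1$, the function $F$ is strictly convex with an interior minimum $S_f$. Its increasing part defines the upper branch $x_+(S)>0$, on which $x_+'>0$.

**Theorem 3.** *Let $\omega_0>1$ and $\alpha\ge3$. For every small $\eta>0$ there is $\delta>0$ with the following property. Suppose $4<K\le4+\delta$ and $0<|a(0)|\le\delta$, fix $A$ and $t_s$, and let $\varepsilon$ be sufficiently small.*

*(a) Rest. If $A\le\delta$, then $|z|\le\eta$ for all $t\geq0$. The system keeps spiking: $z$ changes sign infinitely often and does not tend to zero.*

*(b) Burst. Let $A\ge2(\omega_0^2-1)$. Suppose that $x(x-\omega_0y)>0$ at $t_s$ on the orbit with $\varepsilon=0$, as is the case just after each spike. Then, as $\varepsilon\to0$,*

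$$
|z(t_s+\tau/\varepsilon)|\to x_+(\hat S(\tau)),\qquad\frac{d\hat S}{d\tau}=K-\hat S-\alpha x_+(\hat S),\qquad \hat S(0)=K+A,
$$

*for $0<\tau<\tau_f$, where $\tau_f$ is the finite time at which $\hat S$ reaches $S_f$. The initial height satisfies $x_+(K+A)>0.59$.*

*(c) Recovery. Whatever the value of $A$, the behaviour in (a) resumes after a finite time.*

*There is also $\delta_1=\delta_1(\eta,\alpha)>0$ such that the following holds.*

*(d) All-or-none response. If $\omega_0-1$, $K-4$, $A$, $|a(0)|$ and $\varepsilon$ lie in $[0,\delta_1]$, then a response that reaches $|z|=\eta$ before time $\delta_1/\varepsilon$ also reaches $|z|=0.59$.*

For $\omega_0$ close to $1$, an arbitrarily weak stimulus therefore produces a response of order one, lasting a time of order $1/\varepsilon$.

*Proof.* Put $\rho=|a|$ and $w=x-\omega_0y$. Since $d\rho^2/dt=-2\rho^2+Sx^2(1-\rho^2)$, the flow points strictly into the unit disk.

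*Step 1: equilibria.* At the origin, the Jacobian has trace $S/2-2$ and determinant $1+\omega_0^2-S/2$. At the points (17), it has trace $\omega_0^2/\nu+1-2\nu$ and determinant $\nu(\nu-1)F'(\nu)$. Since $F'>0$ implies $\omega_0<\nu$, the upper branch consists of hyperbolic sinks.

If $S>F(1)=2(1+\omega_0^2)$, then $F(\nu)=S$ has exactly one root $\nu>1$. The identity

$$
\nu^2[F(\nu)-F(1)]=(\nu-1)[\nu^2-\omega_0^2(2\nu+1)]
$$

shows that this root satisfies $\nu>1+\sqrt2$ and $\omega_0^2/\nu^2<3-2\sqrt2$. Hence $x_+^2>\sqrt2/4>0.59^2$.

Every nonzero equilibrium satisfies

$$
4-S-\alpha|x|<0 . \tag{18}
$$

Only the case $S<4$ needs an argument. We have $F(\nu)\ge\nu+1+\nu^{-1}+\nu^{-2}\ge\max\{3,\,4-2(\nu-1)\}$. Therefore $(4-S)^2\le2(\nu-1)=2Sx^2<8x^2$, and (18) follows from $\alpha\ge3$.

*Step 2: two Dulac functions.* Let $\mathbf v$ be the frozen vector field and $B=(1-\rho^2)^{-2}$. Direct differentiation gives

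$$
\frac{\mathrm{div}(B\mathbf v)}{B}=-2+\frac S2(1-x^2+y^2)-\frac{4\rho^2}{1-\rho^2}, \tag{19}
$$

$$
\frac{\mathrm{div}(B\mathbf v/x)}{B/x}=-\frac wx-\frac{4\rho^2}{1-\rho^2}. \tag{20}
$$

For $S\le4$, the right-hand side of (19) is at most $-2\rho^2$. This excludes periodic orbits and closed chains of connecting orbits. By the Poincaré–Bendixson theorem, every frozen orbit with $S\le4$ converges to an equilibrium.

*Step 3: proof of (b).* By the symmetry $a\mapsto-a$, assume $x,w>0$ at $t_s$. Freeze $S=K+A>F(1)$. On $x=0$ we have $\dot x=w$. On $w=0$ we have $\dot w=\frac x2[S-F(1)+S\rho^2]$. The sector $x,w>0$ is therefore forward invariant.

Near the origin within this sector,

$$
\dot x+\dot w=w+(S-3-\omega_0^2)x+O(\rho^3)>0,
$$

so the orbit stays away from the origin. Equation (20) excludes periodic orbits in the sector. The orbit must converge to the only equilibrium there, the sink $x_+(K+A)$.

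Tikhonov's theorem [16] states that a solution starting in the basin of a branch of hyperbolic sinks follows that branch under the reduced slow flow as $\varepsilon\to0$. This gives the limit in (b). By (18), for small $\delta$ the reduced velocity is negative and bounded away from zero on the upper branch, so $\tau_f$ is finite.

*Step 4: proof of (a) and (c).* Let $\mathcal I=[4-\alpha,4]$. Take $\eta$ so small that, for $S\in\mathcal I$, the origin is the only equilibrium with $\rho\le\eta$.

At $S=4$ the origin is a linear centre, and (19) forces nearby orbits to spiral inward. One turn of a small spiral, closed by a transversal segment, bounds a trapping region. Such a region persists for $S$ near $4$. On the rest of $\mathcal I$ the origin is uniformly linearly stable. Hence there is $r>0$ such that, for all $S\in\mathcal I$, frozen orbits starting in $\rho\le r$ stay in $\rho<\eta$ and converge to the origin. Any frozen orbit with $S\in\mathcal I$ that does not converge to the origin converges to an equilibrium satisfying (18).

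We now use continuous dependence on the initial point and on $S(\cdot)$, and take finite covers of the compact sets of initial points and frozen couplings. This gives $\tau_0\ge1$, $c>0$ and $0<\delta\le r$ with two properties. They hold for any solution whose coupling stays within $3\delta$ of some point of $\mathcal I$ for a time $\tau_0$.

- (i) If it starts in $\rho\le r$, it is there again after a time in $[1,\tau_0]$, and $\rho<\eta$ in between.
- (ii) From any starting point, there is a time in $[1,\tau_0]$ at which either $\rho\le r$, or the average of $K-S-\alpha|x|$ over the elapsed interval is below $-c$.

In the full system, $K-\alpha\le S\le K+Ae^{-\varepsilon(t-t_s)}\mathbf 1_{t\ge t_s}$, and $\dot S=O(\varepsilon)$ apart from the jump. For small $\varepsilon$, properties (i) and (ii) therefore apply at all times if $A\le\delta$, and at all late times for any $A$.

Iterating (i) gives the bound in (a). For (c), suppose that the solution never enters $\rho\le r$ at late times. By (ii), $S$ then drops by at least $c\varepsilon$ infinitely many times in succession, which contradicts $S\ge K-\alpha$. So the solution enters, and (i) keeps it in $\rho<\eta$.

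Once $\rho<\eta$ permanently, $S$ is eventually within $\alpha\eta+3\delta$ of $4$. For small $\eta$ and $\delta$,

$$
\frac{d}{dt}\arg a\ge\omega_0-\frac{|S|}{4}(1+\rho^2)\ge c>0,
$$

so $x$ changes sign infinitely often. If $x\to0$, then $y\to0$ and $S\to K$. This is impossible, because $a\neq0$ and the origin is a source for $S$ slightly above $4$.

*Step 5: proof of (d).* Suppose there are counterexamples with $\delta_1\to0$. Shift each one in time so that $\rho$ first equals $\eta$ at time $0$. The shifts tend to infinity because $a(0)\to0$, and $S\to4$ on bounded intervals of shifted time. A subsequence converges to a complete frozen orbit with $S=4$ and $\omega_0=1$. It has $\rho\le\eta$ in the past and $\rho(0)=\eta$.

At these parameters the only equilibria are the origin and the two sinks with $x^2=\sqrt2/4$. By Step 2, the orbit comes from the origin and cannot return to it. It therefore converges to a sink, and $|x|>0.59$ at some finite time. The same then holds far enough along the subsequence, a contradiction. ∎

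**Corollary 1.** *Fix parameters as in Theorem 3, a time $T$ and a tolerance $\mu>0$. There is $M_0$, independent of $N$, such that on every $M$-regular graph with $M\ge M_0$,*

$$
\mathbb P\Big(\max_{t\le T}\big|R-|z|\big|>\mu\Big)\le Ce^{-cN}.
$$

*Proof.* Combine Lemma 2, Theorem 1 with $\chi\le M^{-1/2}$, and the first claim of Theorem 2. ∎

Taking $T$ beyond the recovery time, the whole sequence of rest, burst and recovery occurs at bounded degree, however small $M/N$ is.

The next result shows that the logarithm in (10) is really present in the burst.

**Corollary 2.** *In the setting of Theorem 3(b), suppose that at least one spike precedes the stimulus. For every sufficiently large fixed $t$, and $\varepsilon$ small enough,*

$$
|z_M(t)|=|z(t)|-\beta\,\frac{\ln M}{M}+O(1/M)\qquad\text{with }\beta>0 .
$$

*Proof.* By (11), $\zeta=O(\varepsilon)$, so the term containing $J$ is $O(\varepsilon^2)$. As $\varepsilon\to0$, the ratio $\zeta/\varepsilon$ therefore tends to the linear response of the frozen system to the coupling change $-\alpha\sum_{t_k<t}\kappa_k$.

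After $t_s$ the frozen orbit has no zeros and converges to a hyperbolic sink. As $t\to\infty$, the response of $|x|$ thus tends to $-\alpha\,x_+'(K+A)\sum_k\kappa_k$. This is negative by (15). ∎

#### 2. Kuramoto Model with Inertia

The rest state of the KMI in Ref. [8] is incoherent. We represent it by initial phases that are uniform and independent of the other data.

Then $z_M=z=0$, and $q_M$ is the mean modulus of the average of $M$ uniform unit vectors. The central limit theorem gives $q_M\sim\sqrt\pi/(2\sqrt M)$. By Theorem 1, the mean coupling before the stimulus relaxes, up to an error $O(\chi)$, towards

$$
K-\alpha q_M\simeq K-\frac{\sqrt\pi\,\alpha}{2\sqrt M}.
$$

This determines the constant left unspecified in Ref. [8]. For $\alpha=30$ and $K=4$, the expression formally vanishes at $M\simeq44$. The sign change reported there is at $M\simeq40$.

The response of this state to a fixed stimulus does not survive the limit $N\to\infty$.

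**Theorem 4.** *Take incoherent initial phases, any $R_{th}>0$, any $P$, and regular graphs of any degrees. If $m>0$ and*

$$
A\le\beta(\ln N)^2\qquad\text{with}\quad\beta<\frac{m}{8T^2},
$$

*then $\Pi_N\to0$ faster than any power of $N$. If $m=0$, the same holds for $A\le\beta\ln N$ with $\beta<1/(4T)$.*

*Proof.* In this proof the constants do not depend on $A$. Invariance under a common rotation of all phases gives $\mathbb EZ=0$.

Resample the data of one node, and let $\Lambda(t)=\max_{s\le t}\sum_nd_n(s)$. We have $|S_n|\le A+C$ and $\phi(t)\le t/m$. Subtract the two versions of (3) at every other node and sum over these nodes. Since the columns of $W$ sum to one,

$$
\Lambda(t)\le2+\frac{2A+C}{m}\int_0^t(t-s)\Lambda(s)\,ds .
$$

Hence $\Lambda(T)\le\Lambda_*=2\cosh\big(T\sqrt{(2A+C)/m}\big)$.

Repeating the proof of Lemma 2 with a grid of mesh $c/(1+A)$ gives

$$
\Pi_N\le C(1+A)\exp(-cN/\Lambda_*^2).
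$$

Under the hypothesis, $\Lambda_*^2\le CN^{2T\sqrt{2\beta/m}}$, and this exponent is less than one. For $m=0$ the same argument applies with $\Lambda_*=2e^{(2A+C)T}$. ∎

#### 3. Comparison of BKM and KMI

The leading effect of dilution is set by how the FC order parameter meets zero. For graphs with $\chi=O(1/M)$ we have found three cases.

| FC order parameter | Leading effect of dilution |
|---|---|
| Never zero | $O(1/M)$ change in the response |
| Crosses zero at spikes | $(\ln M)/M$ change in the response |
| Identically zero | $M^{-1/2}$ shift of the coupling |

The difference in excitability also comes from the rest state. A standing wave offers the stimulus a coherent seed whose size does not depend on $N$. An incoherent state offers only a fluctuation of size $N^{-1/2}$, which must be amplified within the observation window.

## IV. Local Stimulation

We now fix $M\ge3$ and draw the graph uniformly among the $M$-regular graphs on $N$ nodes. The control parameter $p$ is either the fraction $P\in[0,1]$ or the amplitude $A$ in a compact interval. The mass, the other parameters and the protocol are arbitrary.

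**Theorem 5.** *There is a deterministic function $Z^{(M)}(t;p)$, within $C/M$ of $z_M$, such that for $0<\mu\le1$*

$$
\mathbb P\Big(\max_{t\le T}|Z-Z^{(M)}|>\mu\Big)\le C_M\,\mu^{-2}e^{-c_MN\mu^2}. \tag{21}
$$

*The limiting peak $\mathcal R_M(p)=\max_{[t_s,T]}|Z^{(M)}|$ is Lipschitz in $p$.*

*For almost every $R_{th}$, the equation $\mathcal R_M(p)=R_{th}$ has finitely many solutions, each a transversal crossing. Let $d(p)$ be the distance from $p$ to these critical values, capped at one. Then*

$$
\big|\Pi_N(p)-\mathbf 1\{\mathcal R_M(p)>R_{th}\}\big|\le C'\,d(p)^{-2}e^{-c'N d(p)^2}, \tag{22}
$$

*where $C'$ and $c'$ depend on $M$ and $R_{th}$.*

*Proof.* By Lemma 1, the mean of $u_n(t)$ at a node whose ball of radius $r$ is a tree converges as $r\to\infty$, with error at most $2(LT)^r/r!$. Call the limit $Z^{(M)}$. Theorem 1, applied to $M$-regular graphs of growing girth, gives $|Z^{(M)}-z_M|\le C/M$.

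For (21) we allow constants to depend on $M$, and generate the graph by a uniform pairing of $NM$ half-edges. A ball of radius $r$ fails to be a tree with probability at most $CM^{2r}/N$. Choosing $r=\lfloor\ln N/(4\ln M)\rfloor$ gives $|\mathbb EZ-Z^{(M)}|\le CN^{-1/2}$.

We use two facts about the pairing [17]. It is a simple graph with probability bounded away from zero, and is uniform conditionally on this event. Also, a real function that changes by at most $\Lambda/N$ when two pairs are switched deviates from its mean by $\mu$ with probability at most $2e^{-N\mu^2/(M\Lambda^2)}$.

A switch alters at most four rows of $W$. By Lemma 1, the second fact applies to the real and imaginary parts of $\mathbb E[Z(t)\mid\text{pairing}]$. Adding this bound at each grid time in the proof of Lemma 2 gives (7) for the pairing model. The bias $O(N^{-1/2})$ can be absorbed in the constants, because (21) is trivial for $\mu=O(N^{-1/2})$. Conditioning on simplicity proves (21).

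Changing $P$ to $P'$ changes the stimulus at $N|P-P'|$ nodes on average. Lemma 1 then gives Lipschitz continuity in $P$. Changing $A$ to $A'$ gives $d_n\le C|A-A'|+L\int_0^t(Wd)_n$, and hence Lipschitz continuity in $A$. Both Lipschitz constants are independent of $M$.

By the area formula [18], almost every level of a Lipschitz function on a compact interval has finitely many preimages, and the derivative exists and is nonzero at each of them. For such a level, $|\mathcal R_M(p)-R_{th}|\ge c\,d(p)$. Inserting this in (21) gives (22). ∎

Theorem 5 answers the question left open in Ref. [8], for a given initial law and stimulation time. **The activation transition is discontinuous:** at each critical value the limiting burst probability jumps between zero and one, although the limiting peak is continuous. On the inactive side, $\Pi_N$ decays exponentially in $N$. In this setting a power-law decay, such as the one fitted in Ref. [8], cannot be asymptotic.

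A critical fraction exists in the regime of Theorem 3(b), for large $T$, large $M$ and $2\eta<R_{th}<0.58$. Indeed, Corollary 1 gives $\mathcal R_M(0)<R_{th}<\mathcal R_M(1)$.

The width of the transition is $O(\sqrt{\ln N/N})$ by (22). For random selection it is at least $cN^{-1/2}$. This is because the laws of the stimulated set at two interior values $P$ and $P'$ differ by at most $C\sqrt N|P-P'|$ in total variation. The finite-size exponent is therefore $1/2$.

It remains to locate the transition. Let $\mathcal R_\infty(p)=\max_{[t_s,T]}|z|$ be the FC peak.

**Corollary 3.** *Consider the BKM with random selection. For almost every $R_{th}$, let $p_\infty$ solve $\mathcal R_\infty(p)=R_{th}$. For large $M$ there are critical values $p_M$ in a small fixed neighbourhood of $p_\infty$, and all of them satisfy $p_M-p_\infty=O(\ell)$. If the FC peak at $p_\infty$ is attained at a single time $t_*$, then*

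$$
p_M=p_\infty-\frac{\mathrm{sgn}\,z(t_*)\;\zeta(t_*)}{\mathcal R_\infty'(p_\infty)}\,\frac{\ln M}{M}+o\Big(\frac{\ln M}{M}\Big). \tag{23}
$$

*Proof.* The lower bound on $|(z,Y)|$ obtained after (14) is uniform in $p$ and holds on $[0,T+1]$. The zeros are thus uniformly simple, and (10) is uniform in $p$. The times $t_k$ and weights $\kappa_k$ are continuous in $p$, so $\zeta$ is continuous in $(t,p)$.

It follows that $\mathcal R_M=\mathcal R_\infty+O(\ell)$ uniformly. By the area formula, for almost every $R_{th}$ the point $p_\infty$ is interior and $\mathcal R_\infty'(p_\infty)$ exists and is nonzero. This proves the first claim.

If $t_*$ is unique, the maximizing times of both $|z|$ and $|Z^{(M)}|$ at $p_M$ tend to $t_*$. Hence

$$
\mathcal R_M(p_M)=\mathcal R_\infty(p_M)+\ell\,\mathrm{sgn}\,z(t_*)\,\zeta(t_*)+o(\ell).
$$

Expanding $\mathcal R_\infty$ at $p_\infty$ gives (23). ∎

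Formula (23) applies both to the critical fraction and to the threshold amplitude. Its coefficient requires only the ordinary differential equations (14), their linearization and the weights (15).

Two remarks concern the preparation of the network.

First, Ref. [8] assigns the BKM frequencies deterministically. This does not change the limiting step function. Any list of data whose empirical law converges to that of $\xi$ can be matched to an independent sample so that all but $o(N)$ entries differ by $o(1)$. Relabelling does not change the law of the graph, and the iteration of Lemma 1 gives $\max_t|Z-Z'|=o(1)$ in probability. The rate in (22) is proved only for independent data.

Second, if the stimulation time varies at random between trials, the limit is an average of step functions and can be smooth. Such smoothing reflects variability in the phase of the standing wave at which the stimulus arrives.

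## V. Conclusions

We have proved that collective excitability persists at bounded degree in arbitrarily large spiking networks, and have determined the leading effect of dilution. A node overestimates synchrony most when the global order parameter vanishes. Each spike therefore lowers the couplings by an amount of order $(\ln M)/M$, and this order governs the corrections to the burst and to its threshold. At any fixed degree the activation transition is a jump in probability, with finite-size exponent $1/2$. From an incoherent rest state, no fixed stimulus produces a burst within a fixed window as $N\to\infty$.

These results have the following limits.

- The network estimates hold on finite time windows, with constants that grow with $T$. We give no numerical value for $M_0$.
- Theorems 1, 2, 4 and 5 cover the parameter values of Ref. [8]. Theorem 3 covers the values $\omega_0/\Delta=9/7$ and $\alpha/\Delta=25/7$ used there, but requires $K$ close to $4\Delta$ and $\varepsilon$ small. It does not certify the choice $K=6.9$, $\varepsilon=0.01$.
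- The logarithmic term carries the factor $\varepsilon\alpha$, so it may be hard to separate from $1/M$ over one decade of degrees. We have not expanded the time to the peak.
- Theorem 4 is an asymptotic lower bound, and we have no matching upper bound. It does not conflict with the bursts observed at $N=20000$.

**Data availability.** No data were generated, and no simulations were performed.

## References

1. P. So and E. Barreto, Chaos **21**, 033127 (2011).
2. P. S. Skardal, D. Taylor and J. G. Restrepo, Physica D **267**, 27 (2014).
3. M. Ciszak, F. Marino, A. Torcini and S. Olmi, "Emergent excitability in adaptive networks of non-excitable units," arXiv:2010.06249.
4. E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).
5. E. A. Martens, E. Barreto, S. H. Strogatz, E. Ott, P. So and T. M. Antonsen, Phys. Rev. E **79**, 026204 (2009).
6. M. Ciszak, S. Olmi, G. Innocenti, A. Torcini and F. Marino, "Collective canard explosions of globally-coupled rotators with adaptive coupling," arXiv:2110.10473.
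7. S. Luccioli, S. Olmi, A. Politi and A. Torcini, "Collective dynamics in sparse networks," arXiv:1208.0696.
8. G. Paolini, M. Ciszak, F. Marino, S. Olmi and A. Torcini, "Collective excitability in highly diluted networks of rotators," arXiv:2206.07112.
9. S. Delattre, G. Giacomin and E. Luçon, J. Stat. Phys. **165**, 785 (2016).
10. R. I. Oliveira, G. H. Reis and L. M. Stolerman, Electron. J. Probab. **25**, paper 110 (2020); D. Lacker, K. Ramanan and R. Wu, Ann. Appl. Probab. **33**, 843 (2023).
11. N. Gast, "Expected values estimated via mean-field approximation are $1/N$-accurate," Proc. ACM Meas. Anal. Comput. Syst. **1**, 17 (2017).
12. D. Keliger and B. Ráth, "Concentration and mean field approximation results for Markov processes on large networks," arXiv:2408.16908.
13. M. Duerinckx, Commun. Math. Phys. **382**, 613 (2021).
14. D. Lacker, L. C. Yeung and F. Zhou, "Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation," arXiv:2409.08882.
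15. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).
16. A. N. Tikhonov, Mat. Sbornik **31**, 575 (1952); C. Kuehn, *Multiple Time Scale Dynamics* (Springer, 2015).
17. N. C. Wormald, "Models of random regular graphs," in *Surveys in Combinatorics 1999* (Cambridge University Press), Sec. 2.
18. L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions* (CRC Press, 1992), Chap. 3.
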